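\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\usepackage[noabbrev,capitalize]{cleveref}
\setlist[enumerate]{label=\textup{(\roman{*})}}

\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\ret}{\mathcal{R}}
\newcommand*{\lang}{\mathcal{L}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\Ext}{\mathcal{E}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\rk}{\operatorname{rk}}
\newcommand*{\gen}[1]{\langle #1\rangle}
\newcommand*{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Dendricity and the rank of return groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal shift space on $d$ letters is known to be dendric exactly when all its return sets are bases of the free group. We show that much less is needed: \emph{it suffices that no return set has more than $d$ elements or lies in a subgroup of rank less than $d$}. In particular, dendricity can be read on Parikh vectors, over any field. We also characterize eventual dendricity by the number of return words. Finally, we ask whether it suffices that every return set be a free set of $d$ elements. The answer is yes for $d\leq 4$ and no for every $d\geq 36$.
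\end{abstract}

\maketitle

\section{Introduction}

Sturmian words can be recognized from their return words: Vuillon showed that they are the binary words in which every factor has two of them~\cite{Vuillon}. They belong to the larger family of dendric shift spaces, introduced under the name of tree sets by Berthé et al.~\cite{tree}, which also contains the Arnoux--Rauzy shifts and the codings of regular interval exchanges. The Return Theorem of~\cite{tree} says that the return sets of a minimal dendric shift space are bases of the free group over the alphabet. Its converse was proved by Gheeraert, Goulet-Ouellet, Leroy and Stas~\cite{GGLS}.

On $d$ letters, a basis is a set that has $d$ elements and generates the free group. Neither requirement alone forces dendricity, by examples of Balková, Pelantová and Steiner~\cite{BPS} and of Goulet-Ouellet~\cite{GO}. Our main result is that the second requirement can nevertheless be relaxed considerably.

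\begin{theorem}\label{t:main}
Let $X$ be a minimal shift space over an alphabet $\cA$ with $d$ letters, and let $K$ be a field. The following are equivalent:
\begin{enumerate}
\item $X$ is dendric;
\item for every $w\in\lang(X)$, the Parikh vectors of the return words to $w$ form a basis of $K^\cA$;
\item for every $w\in\lang(X)$, the set $\ret_X(w)$ has at most $d$ elements and lies in no subgroup of $F_\cA$ of rank less than $d$.
\end{enumerate}
\end{theorem}

The rank condition in (iii) only has to be checked for infinitely many $w$. It holds if the return sets generate a quotient of $F_\cA$ that needs $d$ generators, such as $(\Z/2\Z)^d$; see~\cite{stability} for conditions of this kind. It holds for primitive proper unimodular $S$-adic shifts, whose return sets generate $\Z^d$ by a result of Berthé, Cecchi Bernales and Espinoza~\cite{BCE}. It also holds when the letter frequencies are rationally independent, since the frequency vector lies in the real span of the Parikh vectors of each return set. In all these cases, dendricity is equivalent to the bound $\#\ret_X(w)\leq d$. The last case is a counterpart of the theorem of Andrieu and Cassaigne that words of complexity $(d-1)n+1$ with rationally independent frequencies are dendric~\cite{Andrieu,BCE}.

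Dolce and Perrin proved that, in a minimal eventually dendric shift space, all long words have the same number of return words~\cite{DP}. The example of~\cite{BPS} shows that the converse fails. It becomes true once the number is specified.

\begin{theorem}\label{t:eventual}
Let $X$ be a minimal shift space whose dimension group has rank $r\leq\infty$. Then $\liminf_{|w|\to\infty}\#\ret_X(w)\geq r$, and $X$ is eventually dendric if and only if $\#\ret_X(w)=r$ for all but finitely many $w\in\lang(X)$.
\end{theorem}

One would like to go further in \cref{t:main} and ask only that each return set \emph{generate} a subgroup of rank $d$. This would remove the generation hypothesis from~\cite{GGLS} altogether. Most of the paper is devoted to showing that this is impossible in general.

\begin{theorem}\label{t:free}
Consider the minimal shift spaces on $d$ letters in which every return set is a free set of $d$ elements.
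\begin{enumerate}
\item Such a shift space is dendric if it is eventually dendric, or if $d\leq 4$.
\item For every $d\geq 36$, there is such a shift space that is not dendric.
\end{enumerate}
\end{theorem}

We do not know what happens for $5\leq d\leq 35$.

\section{Preliminaries}

Throughout, $X\subseteq\cA^\Z$ is a minimal shift space in which every letter occurs, and its language $\lang(X)$ includes the empty word $\eps$. The \emph{return set} $\ret_X(w)$ consists of the words $r$ such that $rw\in\lang(X)$ has exactly two occurrences of $w$, one at each end. It is finite, and $\ret_X(\eps)=\cA$. We drop the subscript $X$ when it is clear.

The \emph{extension graph} $\Ext(w)$ is bipartite. It has a left vertex $a$ for each $aw\in\lang(X)$, a right vertex $b$ for each $wb\in\lang(X)$, and an edge $(a,b)$ for each $awb\in\lang(X)$. The word $w$ is \emph{left special} or \emph{right special} if there are at least two vertices on that side, and \emph{bispecial} if it is both. It is \emph{dendric} if $\Ext(w)$ is a tree, so non-dendric words are bispecial. The shift space is \emph{dendric} if all its words are, and \emph{eventually dendric} if all but finitely many are.

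We write $c(w)$ for the number of components of $\Ext(w)$. The \emph{multiplicity} $m(w)$ is the number of edges of $\Ext(w)$, minus the number of vertices, plus one. If $c(w)=1$, then $m(w)\geq0$, with equality exactly when $w$ is dendric.

Let $\theta\colon\cB\to\ret_X(w)$ be a bijection, extended to a morphism. The \emph{derived shift space} $Y=D_w(X)$ is the minimal shift space over $\cB$ obtained by cutting the points of $X$ at the occurrences of $w$. For $u\in\lang(Y)$, we have
\begin{equation}\label{e:derived}
\theta(\ret_Y(u))=\ret_X(\theta(u)w)
\end{equation}
by~\cite[Proposition~2.6]{Durand}. Moreover, $\Ext_Y(u)$ maps onto $\Ext_X(\theta(u)w)$: a vertex is sent to the letter that it places next to $\theta(u)w$ (this is observed in~\cite{GGLS} for $u=\eps$).

A subset of the free group $F_\cA$ is \emph{free} if it is a basis of the subgroup it generates. Free groups of finite rank are Hopfian, so a set of $k$ elements is free if and only if it generates a subgroup of rank $k$.

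The \emph{rank} of a finite connected graph is its number of edges, minus its number of vertices, plus one. Suppose that the edges are directed and labeled by words. The \emph{group} of the graph consists of the labels of the closed paths at a base vertex, where an edge crossed backwards contributes its inverse. It is defined up to conjugacy, and its rank is at most that of the graph. \emph{Folding} two edges with the same label and the same origin, or the same terminus, does not change the group. If the labels are letters and no folding is possible, the graph is \emph{folded}, and its group has the same rank as the graph~\cite{Stallings}.

\begin{example}
The shift space of~\cite[Section~6]{BPS} has four letters, and each of its words has four return words. Its words of length two are $13$, $14$, $23$, $24$, $31$, $32$, $41$ and $42$. The return words to a letter therefore label closed paths in a graph with two vertices and four edges, and lie in a subgroup of rank~$3$. This example does not settle \cref{t:free}, because $\ret(2)=\{23,2314,2413,241314\}$ is not free.
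\end{example}

\section{Proof of the main result}

We use a common generalization of return sets and Rauzy graphs. Let $U\subseteq\lang(X)$ be a finite nonempty set in which no word is a factor of another. The \emph{return graph} $\Gamma(U)$ has vertex set $U$. Its edges are the words of $\lang(X)$ with exactly two occurrences of words of $U$, one at each end. An edge $rv$ with prefix $u\in U$ and suffix $v\in U$ goes from $u$ to $v$ and has label $r$. This graph is finite and strongly connected. We denote its rank by $\rk(U)$ and its group by $G(U)$. Thus
\[
\rk(\{w\})=\#\ret(w)\qquad\text{and}\qquad G(\{w\})=\gen{\ret(w)}.
\]

Let $S(U)$ be the set of words of $\lang(X)$ with no factor in $U$. It is finite and closed under taking factors. Every such subset of $\lang(X)$ is of the form $S(U)$, where $U$ is the set of minimal words outside it for the factor order.

For $w\in U$, attach each edge entering $w$ to the left vertex of $\Ext(w)$ given by the letter before its final $w$. Attach each edge leaving $w$ to a right vertex in the same way. Let $\Gamma^w(U)$ be the graph obtained by replacing $w$ with one vertex for each component of $\Ext(w)$. It is still strongly connected, and its rank is $\rk(U)-c(w)+1$.

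The next lemma is the classical evolution of Rauzy graphs (see~\cite{Cassaigne,tree}), carried out one word at a time. The loss of rank at a disconnected word is a non-abelian version of the count of letter-coboundaries in~\cite{BCE}.

\begin{lemma}\label{l:split}
Let $w\in U$, and define $U'$ by $S(U')=S(U)\cup\{w\}$. Then $\rk(U')=\rk(U)+m(w)$, and $G(U')$ is conjugate to the group of $\Gamma^w(U)$.
\end{lemma}

\begin{proof}
Let $B$ be obtained from $\Gamma(U)$ by replacing $w$ with the whole graph $\Ext(w)$, whose edges are directed from left to right and labeled $\eps$. Then $B$ has rank $\rk(U)+m(w)$ and the same group as $\Gamma^w(U)$. Regard its new vertices as the words $aw$ and $wb$, and its new edges as the words $awb$. The set $U'$ consists of the minimal words among the vertices of $B$.

A word $aw$ is non-minimal, or coincides with a word $wb$, exactly when it is itself an edge of $\Gamma(U)$. It is then the only edge of $B$ entering the vertex $aw$. The symmetric statement holds for $wb$. These short edges form a forest. Once they are contracted, the vertices are the words of $U'$ and the remaining edges are the words joining consecutive occurrences of words of $U'$, so we obtain $\Gamma(U')$. The labels change only because, at each vertex, the point from which they are read has moved by a fixed word. This replaces the group by a conjugate.
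\end{proof}

\begin{lemma}\label{l:compare}
If $S(U)\subseteq S(V)$, then $G(V)$ is conjugate to a subgroup of $G(U)$, and
\begin{equation}\label{e:count}
\rk(V)=\rk(U)+\sum_{w\in S(V)\setminus S(U)}m(w).
\end{equation}
For arbitrary $U$ and $V$, if $S(U)$ and $S(V)$ contain the same non-dendric words, then $\rk(U)=\rk(V)$ and the groups $G(U)$ and $G(V)$ are conjugate.
\end{lemma}

\begin{proof}
Add the words of $S(V)\setminus S(U)$ by increasing length and apply \cref{l:split} each time. A dendric word changes neither the rank nor the group. For the last statement, compare both sets with $S(U)\cap S(V)$.
\end{proof}

Let $\rho(X)$ be the least rank of a subgroup of $F_\cA$ that contains a return set. Given $U$, we have $S(U)\subseteq S(\{u\})$ for every long enough $u$, so that $\gen{\ret(u)}$ is conjugate to a subgroup of $G(U)$. Hence every $G(U)$ has rank at least $\rho(X)$, and all but finitely many return sets lie in subgroups of rank $\rho(X)$.

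\begin{proposition}\label{p:key}
For every $w\in\lang(X)$,
\[
\#\ret(w)\geq\rho(X)+c(w)-1.
\]
Moreover, let $v\in\lang(X)$. If $\#\ret(w)\leq\rho(X)$ for every $w$ containing $v$, then every such $w$ is dendric.
\end{proposition}

\begin{proof}
Apply \cref{l:split} to $U=\{w\}$. The group $G(U')$ has rank at least $\rho(X)$, and it is the group of a graph of rank $\#\ret(w)-c(w)+1$. This gives the inequality.

Under the hypothesis on $v$, every word $w$ containing $v$ thus satisfies $\#\ret(w)=\rho(X)$ and $c(w)=1$, hence $m(w)\geq0$. Fix such a word $w$, and take a longer word $u$ containing $v$. By \eqref{e:count}, the multiplicities of the words that contain $v$ but not $u$ add up to $\#\ret(u)-\#\ret(v)=0$. They therefore all vanish, and $w$ is dendric.
\end{proof}

\begin{proof}[Proof of \cref{t:main}]
The Return Theorem shows that (i) implies (ii). The Parikh vectors of a subgroup of rank $k$ span a space of dimension at most $k$, so (ii) implies (iii). If the rank condition of (iii) holds for infinitely many $w$, then $\rho(X)=d$. So (iii) implies (i), by \cref{p:key} with $v=\eps$.
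\end{proof}

We turn to \cref{t:eventual}. Let $T$ be the shift map and $C$ the space of locally constant functions $X\to\Q$. The \emph{coboundaries} are the functions $g\circ T-g$ with $g\in C$. The rank $r$ of the dimension group is the dimension of $C$ modulo coboundaries.

\begin{proof}[Proof of \cref{t:eventual}]
Let $X_n$ be the recoding of $X$ by overlapping blocks of length $n$. Its nonempty words correspond to the words of $X$ of length at least $n$, with the same extension graphs and the same numbers of return words. Functions of $x_0\cdots x_{n-1}$ can be viewed as linear forms on the Parikh vectors of $X_n$. Let $r_n$ be the dimension of the space of these functions modulo coboundaries, so that $r_n$ is nondecreasing and tends to $r$.

If such a function $f$ vanishes on a return set $\ret_{X_n}(u)$, then $f=g\circ T-g$, where $g$ is the sum of $f$ since the last occurrence of $u$. Conversely, a coboundary vanishes on $\ret_{X_n}(u)$ for all long $u$, since the sum telescopes. Hence the Parikh vectors of $\ret_{X_n}(u)$ span a space of dimension at least $r_n$, with equality for long $u$. This proves the lower bound in the theorem, and shows that $\rho(X_n)\geq r_n$.

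Suppose that $\#\ret_X(w)=r$ for all $w$ of length at least $n$. Then $r$ is finite, and we may increase $n$ so that $r_n=r$. By \cref{p:key}, applied with each letter of $X_n$ as $v$, all nonempty words of $X_n$ are dendric. So $X$ is eventually dendric.

Conversely, suppose that all words of $X$ of length at least $n-1$ are dendric. In $X_n$, the nonempty words are dendric. The graph $\Ext(\eps)$ is the disjoint union of the trees $\Ext_X(w)$ with $|w|=n-1$, so $m(\eps)=1-c(\eps)$. Let $k$ be the rank of $\Gamma^\eps(\{\eps\})$. By \cref{l:split,l:compare}, each nonempty word of $X_n$ has $k$ return words, and they generate a conjugate of the group of that graph. Its edges carry distinct letters, so the Parikh vectors of its group span a space of dimension $k$. Thus $k=r_n\leq r$, and the lower bound gives $k=r$.
\end{proof}

\section{Free return sets}

We first treat the cases in which freeness is enough.

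\begin{proof}[Proof of \cref{t:free}\textup{(i)}]
Assume that every return set of $X$ is a free set of $d$ elements and that $X$ is not dendric.

Suppose that $X$ is eventually dendric, and let $w$ be a longest non-dendric word. For long $u$, the only non-dendric word of $S(\{u\})\setminus S(\{w\})$ is $w$. Then $m(w)=0$ by \eqref{e:count}, so $c(w)\geq2$. By \cref{l:split,l:compare}, the rank of $\gen{\ret(u)}$ is at most $d-c(w)+1<d$, a contradiction.

Suppose now that $d\leq4$. If all extension graphs were connected, \eqref{e:count} would force all multiplicities to vanish, and $X$ would be dendric. So $c(w)\geq2$ for some $w$. Replacing $X$ by $D_w(X)$, which satisfies the same hypothesis by \eqref{e:derived}, we may assume that $\Ext(\eps)$ is disconnected.

We use the following result of~\cite[Sections~5 and~6]{BPS} on languages in which every word has $d$ return words. If $d\leq3$, no word has negative multiplicity. If $d=4$ and some word has negative multiplicity, then some return set has the form $\{v_1v_3,v_1v_4,v_2v_3,v_2v_4\}$. Such a set is not free. Hence all multiplicities in $X$ are nonnegative, and they vanish by \eqref{e:count}.

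Fix a letter $a$. Among the words of $\lang(X)$ with exactly one $a$, let $P$ be the set of those that begin with it and $Q$ the set of those that end with it. Join $p\in P$ to $q\in Q$ when $pq\in\lang(X)$. This bipartite graph maps onto $\Ext(\eps)$, so it is disconnected.

To count its edges, let $e(s)+1$ be the number of right extensions of $s$. The degree of $p$ is $1+\sum_s e(ps)$, summed over the words $s$ without $a$ such that $ps\in\lang(X)$. Since all multiplicities vanish, extending $s$ to the left one letter at a time gives $\sum_p e(ps)=e(s)$. So there are $\#P+\sum_s e(s)=\#P+\#Q-1$ edges, and the graph contains a cycle $p_1,q_1,\dots,p_k,q_k$. In the identity
\[
(p_1q_1)(p_2q_1)^{-1}(p_2q_2)(p_3q_2)^{-1}\cdots(p_kq_k)(p_1q_k)^{-1}=1,
\]
each word $p_iq_j$ belongs to $\ret(a)a$, and consecutive ones are distinct. The final letters $a$ cancel, leaving a nontrivial relation in $\ret(a)$. This is a contradiction.
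\end{proof}

\section{Construction of the counterexample}

Fix $d\geq36$. We construct a shift space $X$ by prescribing a sequence of return graphs with two vertices and $d$ edges. These graphs have rank $d-1$, so the return sets of long words lie in subgroups of rank $d-1$. The task is to make each of them a free set of $d$ elements all the same. The counterexample will be a derived shift space of $X$.

A \emph{stage} consists of the following data:
\begin{itemize}
\item a directed graph with vertex set $\Z/2\Z$ and $d$ edges;
\item two \emph{hub words} $h_0$ and $h_1$, neither a factor of the other;
\item for each edge $c$ from $i$ to $i'$, a word $\wh c$ that begins with $h_i$, ends with $h_{i'}$, and has no other occurrence of a hub word. These words are distinct.
\end{itemize}
The label of $c$ is $\wh c$ with its final hub word removed. The word $\wh\pi$ of a path $\pi$ is obtained by overlapping the words of its edges along the hub words. The occurrences of $\wh c$ in $\wh\pi$ are exactly the crossings of $c$ by $\pi$. An edge that is not a loop is called a \emph{link}.

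Two edges leaving $i$ are \emph{initial twins} if the longest common prefix of their words is longer than $h_i$. This prefix is their \emph{stem}. \emph{Terminal twins} and their stems are defined in the same way for edges entering $i$, using suffixes. An edge without twins is \emph{plain}.

A stage is \emph{standard} if the edges leaving each vertex are
\begin{itemize}
\item eight loops, named $p_1,p_2,q_1,q_2,x',j',b',k'$;
\item six links, named $x,j,b,k,y_1,y_2$;
\item some further edges, called \emph{idle}, at least four of which are links;
\end{itemize}
and if the twins are exactly as follows:
\[
\text{initial: }\{j,b\},\ \{j',b'\},\ \{y_1,y_2\};\qquad
\text{terminal: }\{k,b\},\ \{k',b'\},\ \{y_1,y_2\}.
\]
Each name is used once at each vertex, so a path is determined by its origin and the names of its edges.

Since $d\geq 2\cdot18$, there is a standard stage. To obtain one, take letters $z_0$ and $z_1$ as hub words, and put $\wh c=z_i\,c^-c\,c^+z_{i'}$. Here $c^-$, $c$ and $c^+$ are new letters, all distinct except that initial twins share $c^-$ and terminal twins share $c^+$. This is our first stage.

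We pass from one stage to the next by three kinds of steps. Each step specifies new hub words and a list of paths, whose words are the words of the new edges.

\smallskip\noindent\emph{Exchange.} This step applies to a standard stage. The new hub word at $i$ is the word of the edge $b$ leaving $i$. The new edges are the paths
\[
b\,c\,b\quad(c\text{ not named $b$ or $x$})\qquad\text{and}\qquad b\,x\,p_\ell\,q_\ell\,x\,b\quad(\ell=1,2),
\]
from either vertex. If $c$ is a loop, then $bcb$ is a link. If $c$ is a link, then $bcb$ is a loop at the terminus of $c$. The twins of $bcb$ come from those of $c$, except that $j$ and $k$ give plain edges. The two paths through $x$ from a given vertex are links, and are both initial and terminal twins. We name them $y_1,y_2$.

The links coming from $x',j',b',k'$ are named $x,j,b,k$. The other links are idle, and include the four coming from $p_1,p_2,q_1,q_2$. The loops coming from the old $y_1,y_2$ are named $e_1,e_2$. Each vertex has at least six other loops, all plain.

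\smallskip\noindent\emph{Absorption of a loop $a$ at $i$.} The new hub word at $i$ is $\wh a$, and the other hub word is unchanged. The loop $a$ is replaced by $aa$. Every other edge is preceded by $a$ if it leaves $i$, and followed by $a$ if it enters $i$. This is an Arnoux--Rauzy substitution at one vertex. It preserves twins, and the edges keep their names.

\smallskip\noindent\emph{Relocation at $i$.} Choose two plain loops $f$ and $g$ at $i$. Proceed as in the absorption of $e_1$, except that $e_2$ is replaced by $e_1fe_2ge_1$. This new loop is an initial twin of $e_1fe_1$ and a terminal twin of $e_1ge_1$. We name these three loops $b'$, $j'$ and $k'$ respectively. The other loops at $i$, including $e_1e_1$, are plain. There are at least five of them. We name five $p_1,p_2,q_1,q_2,x'$ and declare the rest idle.

\smallskip
A \emph{round} starts from a standard stage with an exchange. Then, at each vertex in turn, we absorb every loop other than $e_1$ once, and relocate. The result is again standard. We perform rounds $n=0,1,2,\dots$, and write $h_i^n$ for the hub words at the start of round $n$ and $g_i^n$ for those just after its exchange. Two facts follow from the definitions:
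\begin{enumerate}[label=(\alph*)]
\item each $g_i^n$, and hence each $h_i^{n+1}$, contains both $h_0^n$ and $h_1^n$;
\item $h_i^{n+1}$ contains the word of every loop present at $i$ just after the exchange of round $n$.
\end{enumerate}

Let $X$ be the set of bi-infinite words that, at every stage, are words of bi-infinite paths. It is a decreasing intersection of nonempty shift spaces. At each step, every old edge is used by a new one. A link eventually becomes part of a hub word or of a loop, so by (a) and (b) the word of any edge is a factor of both hub words of some later stage. As the hub words grow, every word of $\lang(X)$ is a factor of the word of some edge. Hence $X$ is minimal, and each stage is the return graph $\Gamma(\{h_0,h_1\})$ of $X$.

We next list the bispecial words. A word is \emph{split} by a step if it contains an old hub word but no new one. Every word of $\lang(X)$ containing $z_0$ or $z_1$ is split by exactly one step, and it is not a factor of any word split earlier.

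In a standard stage, let $t_i$ be the word obtained by overlapping, along $h_i$, the stem of the twins $\{k,b\}$ entering $i$ and the stem of the twins $\{j,b\}$ leaving $i$. Let $N_n$ consist of the following words of the stage that starts round $n$:
\[
h_0,\ h_1,\ t_0,\ t_1,\quad\text{and the words $\wh c$ with $c$ named $p_1,p_2,q_1,q_2$ or $x$.}
\]

\begin{lemma}\label{l:bispecial}
\leavevmode
\begin{enumerate}
\item The bispecial words split by the absorptions and the relocation at $i$ in round $n$ are dendric, and are factors of $h_i^{n+1}$.
\item The bispecial words split by the exchange of round $n$ are the words of $N_n$ and the two stems forming each $t_i$. The stems are dendric. The hub words have multiplicity $6$, and the other words of $N_n$ have multiplicity $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a bispecial word split by some step. Each occurrence of $w$, with the letter on either side, lies in the word of a new edge. So $\Ext(w)$ can be read from the paths that define the step.

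Suppose first that $w$ contains $\wh c$ for an old edge $c$. In an absorption or a relocation at $i$, the edge $c$ is a loop at $i$ other than the absorbed one. On at least one side of $c$, the path is then forced until it has crossed the absorbed loop, so $w$ is not bispecial. In an exchange, the same argument excludes every $c$ not named $p_\ell$, $q_\ell$ or $x$. For these edges, the possible pairs of neighbors are
\[
p_\ell:\ (b,b),(x,q_\ell);\qquad q_\ell:\ (b,b),(p_\ell,x);\qquad x:\ (b,p_1),(b,p_2),(q_1,b),(q_2,b).
\]
In each case, $\Ext(\wh c)$ is a forest with two components, so $m(\wh c)=-1$. One more letter on either side of $\wh c$ determines the path on that side up to the nearest $b$. Hence no longer word split by the exchange is bispecial.

Suppose now that $w$ contains a single occurrence of an old hub word, say $w=sh_is'$. Since $w$ is right special, $h_is'$ is $h_i$ or the stem of two initial twins. Likewise, $sh_i$ is $h_i$ or the stem of two terminal twins. The graph $\Ext(w)$ is therefore obtained from the pairs of consecutive edges at $i$ as follows. On a side where $w$ has a stem, we keep only the two corresponding twins. On a side where it has none, we keep all edges and identify twins.

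In the absorption of $a$, the pairs are $(a,c)$ and $(c,a)$ for all possible $c$. As $w$ is bispecial, $a$ is kept on both sides, and $\Ext(w)$ is a tree. If $a$ is plain, then $w=h_i$. Otherwise $a=e_2$, and $w$ is a factor of $\wh{e_2e_1}$. This is a factor of the new word of $e_1$, and hence of $h_i^{n+1}$.

In the relocation, the pairs are $(f,e_2)$, $(e_2,g)$, and the pairs $(e_1,c)$ and $(c,e_1)$ with $c\neq e_2$. The bispecial words are $h_i$ and the two stems of $\{e_1,e_2\}$, all factors of $\wh{e_1}$. For $h_i$, identifying $e_1$ with $e_2$ gives the same tree as in an absorption. For a stem, $e_1$ is adjacent to every vertex of the other side and $e_2$ to exactly one, so we again get a tree. This proves (i).

In the exchange, the pairs are $(b,c)$ and $(c,b)$ with $c$ not named $b$, together with the six pairs $(x,p_\ell)$, $(p_\ell,q_\ell)$, $(q_\ell,x)$. Once twins are identified, the former make a spanning tree. Thus $m(h_i)=6$. For the stem of $\{k,b\}$, the vertex $b$ is adjacent to every right vertex and $k$ to exactly one, so this stem is dendric. So is the stem of $\{j,b\}$, by symmetry. For $t_i$, the pairs are $(b,j)$ and $(k,b)$, so $m(t_i)=-1$. The stem of any other twins leaves only $b$ on the opposite side, and gives no bispecial word.
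\end{proof}

Thus the non-dendric words containing $z_0$ or $z_1$ are those of the sets $N_n$. For $u\in N_n$, put $\nu(u)=n$ if $u$ is one of $h_0,h_1,t_0,t_1$, and $\nu(u)=n+1$ otherwise.

\begin{lemma}\label{l:contain}
\leavevmode
\begin{enumerate}
\item A word $u\in N_n$ is a factor of every word of $N_{n'}$ for $n'>\nu(u)$. The multiplicities of the words of $N_0\cup\dots\cup N_{\nu(u)}$ containing $u$ add up to $-1$.
\item Every word of $\lang(X)$ containing $z_0$ or $z_1$ is a factor of exactly the same non-dendric words as some word of $\bigcup_n N_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every word of $N_{n'}$ contains $h_0^{n'}$ or $h_1^{n'}$. By (a), the first claim follows once we know that $u$ is a factor of both hub words at the start of round $\nu(u)+1$.

For $u=h_i^n$, this is (a). The words of $N_n$ containing $u$ are $u$ itself, $t_i$, the words of four loops and the words of the two edges $x$. Their multiplicities add up to $6-1-4-2=-1$.

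The word $u=t_i$ is a factor of no other word of $N_n$. After the exchange, it occurs in a loop $bjb$ and in a loop $bkb$. These loops are at different vertices, so (b) applies.

Let $u=\wh c$, with $c$ named $p_\ell$, $q_\ell$ or $x$. Again $u$ is a factor of no other word of $N_n$. After the exchange, it occurs only in idle links and in links named $y_\ell$, and it occurs in links of both directions. This remains true until the end of the round. Each word of $N_{n+1}$ is a factor of the word of a loop, of an edge $x$ or of a path $bj$, so it does not contain $u$. The next exchange turns the links containing $u$ into loops at both vertices, and (b) applies.

(ii) The shift space $X$ has arbitrarily long bispecial words, so it is aperiodic. Extend the given word on each side for as long as the extension is unique. This yields a bispecial word $u$, and does not change which bispecial words contain it.

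If $u$ is one of the stems forming $t_i\in N_n$, then $t_i$ is the only word of $N_n$ containing $u$. By (i), the words $u$ and $t_i$ are factors of the same non-dendric words.

By \cref{l:bispecial}, it remains to consider a word $u$ split by an absorption or the relocation at $i$ in round $n$. It contains $g_i^n$ and is a factor of $h_i^{n+1}$. We claim that $u$ and $h_i^{n+1}$ are factors of the same non-dendric words. This is clear outside $N_{n+1}$.

The words of $N_{n+1}$ that do not contain $h_i^{n+1}$ are the hub word at $i+1$, the word $t_{i+1}$, and the words of four loops at $i+1$. Just after the exchange of round $n$, the word $g_i^n$ occurs neither in the hub word at $i+1$, nor in the loops and stems at $i+1$. During the rest of the round, the new hub words, loops and stems at $i+1$ are obtained by overlapping these words along occurrences of $g_{i+1}^n$, and so is $t_{i+1}$. This cannot create an occurrence of $g_i^n$. So none of the words in question contains $u$.
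\end{proof}

The last ingredient is the computation of the return groups.

\begin{lemma}\label{l:ranks}
For every $n$ and every $u\in N_n$, the set $\ret(u)$ has $d$ elements and generates a subgroup of rank $d$.
\end{lemma}

\begin{proof}
We first describe an exchange by a graph $\Delta$, labeled by the edges of the standard stage. Over each vertex $i$, it has six vertices $\alpha_i,\beta_i,\gamma_i,\delta_i,\mu_{i1},\mu_{i2}$. Its edges are
\[
\beta_i\xrightarrow{b}\alpha_{i+1},\qquad
\alpha_i\xrightarrow{x}\gamma_{i+1},\qquad
\gamma_i\xrightarrow{p_\ell}\mu_{i\ell}\xrightarrow{q_\ell}\delta_i,\qquad
\delta_i\xrightarrow{x}\beta_{i+1},
\]
together with $\alpha_i\xrightarrow{c}\beta_{i'}$ for each edge $c$ from $i$ to $i'$ not named $b$ or $x$. The new edges, without their final $b$, are the paths of $\Delta$ from one vertex $\beta$ to the next. So $\Delta$ is obtained from the new stage by folding. It is folded, with $12$ vertices and $d+10$ edges, hence of rank $d-1$.

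It follows by induction that the group of every stage has rank $d-1$, or equivalently that labels embed its fundamental group in the free group over the alphabet of $X$. For the first stage, this is seen by erasing all letters other than the edges. Absorptions and relocations preserve the group by \cref{l:compare,l:bispecial}, and exchanges are handled by $\Delta$. In particular, ranks can be computed with the edges of a standard stage taken as letters.

Take the graph $\Delta$ of round $n$. We glue together the vertices at which $u$ occurs, and then fold. (For $t_i$, we use the position of its hub word.) In the table, $p_\ell$, $q_\ell$ and $x$ denote the edges leaving $i$.
\begin{center}
\begin{tabular}{lllc}
\toprule
$u$ & glued vertices & identifications made by folding & edges lost\\
\midrule
$t_i$ & $\alpha_i,\ \beta_i$ & none & 0\\
$\wh{p_\ell}$ & $\alpha_i,\ \gamma_i$ & $\beta_i=\mu_{i1}=\mu_{i2}$ & 2\\
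$\wh{q_\ell}$ & $\alpha_i,\ \mu_{i\ell}$ & $\beta_i=\delta_i$, \ $\alpha_i=\mu_{i,3-\ell}$ & 2\\
$\wh{x}$ & $\alpha_i,\ \delta_i$ & $\beta_{i+1}=\gamma_{i+1}$ & 1\\
$h_i$ & all six over $i$ & $\beta_{i+1}=\gamma_{i+1}$, \ $\alpha_{i+1}=\delta_{i+1}$ & 6\\
\bottomrule
\end{tabular}
\end{center}
In each row, the resulting graph is folded and has lost one more vertex than it has lost edges. Its group therefore has rank $d$.

Now let $\Lambda$ be the stage just after the exchange of round $\nu(u)$, and let $U$ be the set of minimal words among $u$ and the hub words of $\Lambda$. By \cref{l:contain}(i), the sets $S(U)$ and $S(\{u\})$ contain the same non-dendric words. By \cref{l:compare}, the group $\gen{\ret(u)}$ is conjugate to $G(U)$. Comparing $\Gamma(U)$ with $\Lambda$ through \eqref{e:count} and \cref{l:contain}(i), we also get
\[
\#\ret(u)=\rk(U)=(d-1)-(-1)=d.
\]
It remains to show that $G(U)$ has rank $d$.

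If $u=h_i$, then $U=\{u\}$. Every directed path of $\Delta$ from one vertex over $i$ to the next is part of one of the paths defining the exchange. The labels of these paths are therefore exactly the return words to $u$, and $G(U)$ is the group in the last row of the table.

In the other cases, $U$ has three elements, and the edges of $\Gamma(U)$ are the pieces obtained by cutting the edges of $\Lambda$ at the occurrences of $u$. So $G(U)$ is the group of $\Lambda$ after gluing together the points where these occurrences start. For $u=t_i$, this is the group in the first row.

Finally, let $u=\wh c$. The edge $c$ has two copies in $\Delta$, with origins $v$ and $v'$. Let $H$ be the group of $\Delta$ at $v$, and let $\lambda$ be the label of a path from $v$ to $v'$. By the table, $\gen{H,\lambda}$ has rank $d$, so it is the free product $H*\gen{\lambda}$.

The edges of $\Lambda$ read paths of $\Delta$. If $c$ is named $p_\ell$ or $q_\ell$, they cross each copy of $c$ exactly once in total. If $c$ is named $x$, they cross each copy twice, but the two crossings lie in a common stem and are identified by folding. In both cases $G(U)=\gen{H',\lambda'}$, where $H'\leq H$ is the group of $\Lambda$ at the first crossing and $\lambda'\in H\lambda$ labels a path to the second. Since $H*\gen{\lambda}=H*\gen{\lambda'}$, we obtain $G(U)=H'*\gen{\lambda'}$. This group has rank $(d-1)+1=d$.
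\end{proof}

\begin{proof}[Proof of \cref{t:free}\textup{(ii)}]
Let $w\in\lang(X)$ contain $z_0$. By \cref{l:contain}(ii) and \cref{l:compare}, there is a word $u$ in some $N_n$ such that $\ret(w)$ and $\ret(u)$ have the same cardinality and generate conjugate subgroups. By \cref{l:ranks}, $\ret(w)$ is a free set of $d$ elements.

Let $Y=D_{z_0}(X)$. This minimal shift space has $d$ letters, and by \eqref{e:derived} each of its return sets is a free set of $d$ elements. The loop $p_1$ at the vertex $0$ of the first stage corresponds to a letter of $Y$. The extension graph of this letter maps onto $\Ext_X(\wh{p_1})$, which is disconnected. Hence $Y$ is not dendric.
\end{proof}

By \cref{t:free}(i), the shift space $Y$ is not even eventually dendric.

\end{document}
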